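# Adiabatic conservation laws, infinite cascades of bright solitons and a sharp instability threshold for the nonlinear Schrödinger equation with time-dependent nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study the focusing cubic Schrödinger equation with expulsive potential $\epsilon^2x^2/4$ and nonlinear coefficient $g_0e^{\sigma t}$, without the integrability condition $\sigma=\epsilon$. For every $\sigma>0$ and every solution of finite mass, we prove that the masses of all its solitons converge. For $\sigma\ge3\epsilon$, we prove that radiation cannot coexist with finitely many solitons: a solution of finite energy and variance either creates infinitely many solitons or puts all its mass into finitely many. The first alternative is generic, and every nonzero solution is compressed at the exact rate $e^{\sigma t/2}$. Finally, we show that the threshold $3\epsilon$ is sharp.

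## 1. Introduction

A cigar-shaped Bose–Einstein condensate in an expulsive trap, with scattering length ramped through a Feshbach resonance, is modelled by the Gross–Pitaevskii equation

$$i\psi_t+\psi_{xx}+2a(t)|\psi|^2\psi+\tfrac14\epsilon^2x^2\psi=0,\qquad a(t)=g_0e^{\sigma t},\tag{1.1}$$

where $g_0,\sigma,\epsilon>0$ and $t\ge0$. The mass $M=\int|\psi|^2dx$ is conserved.

Exact results for (1.1) require the ramp to be tuned to the trap, $\sigma=\epsilon$; see [3]. In that case Liang, Zhang and Liu [2] found compressed bright solitons. Tian, Zou, Ding and Zhang [1] gave conservation laws, $N$-soliton solutions and a linear analysis of modulational instability. The tuned equation is equivalent to the cubic nonlinear Schrödinger (NLS) equation. Its number of solitons never changes, and a generic solution resolves into finitely many solitons and radiation [4].

Away from integrability, formal soliton perturbation theory is classical [5]. Rigorous results follow one soliton in a slowly varying potential for a long finite time [6, 7], or treat defocusing perturbations for all time [8, 9]. Scattering in an expulsive trap with constant nonlinearity is studied in [10]. I know of no published result on the final soliton content of general solutions of (1.1) when $\sigma\ne\epsilon$.

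The aim of this paper is to obtain such results for data of any size. Write

$$\psi(x,t)=a^{1/2}e^{-i\sigma x^2/4}\,q(ax,t).\tag{1.2}$$

As in the integrable theory, a *soliton* is an eigenvalue $\xi+i\eta$, $\eta>0$, of the Zakharov–Shabat problem for $q(\cdot,t)$, and its mass is $4\eta$. The remaining mass is *radiation*. Let $\Sigma=\{f\in H^1:xf\in L^2\}$. We prove the following.

1. For all $\sigma>0$ and all $L^2$ data, the ordered soliton masses converge as $t\to\infty$. Eigenvalues may collide or be created along the way (Theorem 2.3).
2. For $\sigma\ge3\epsilon$ and all data in $\Sigma$, either infinitely many limiting masses are positive, or finitely many of them add up to $M$ (Theorem 4.1). The first alternative holds on a residual subset of $\Sigma$ (Theorem 4.2).
3. For every $\sigma<3\epsilon$, some nonzero solutions decay at the linear rate and leave no soliton (Proposition 5.1).

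Thus, exactly when $\sigma\ge3\epsilon$, the break-up into solitons is unavoidable, however small or smooth the wave is.

Section 2 replaces the conservation laws of the tuned equation by adiabatic ones. Section 3 removes solitons by Darboux transformations and shows that the remainder still obeys the virial identities, up to controlled errors. This is the main step. Section 4 proves the cascade, Section 5 treats the range below the threshold, and Section 6 concludes.

## 2. Lax pair and adiabatic conservation laws

In this section we estimate the spectral problem and prove that the soliton masses converge. Put

$$\alpha=\sigma+\epsilon,\qquad \beta=\sigma-\epsilon,\qquad \kappa=\alpha\beta .$$

The substitution (1.2), with $y=ax$, turns (1.1) into

$$q_t=a^2\,i(q_{yy}+2|q|^2q)+\frac{\kappa}{4a^2}\,(-iy^2q).\tag{2.1}$$

The first term is $a^2$ times the NLS vector field. The field $-iy^2q$ generates the chirp $q\mapsto e^{-iby^2}q$. We write $\delta$ for the derivative along the chirp at $b=0$.

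The lens transformation $\psi=e^{-\epsilon t/2+i\epsilon x^2/4}w(e^{-\epsilon t}x,s)$, $s=(1-e^{-2\epsilon t})/2\epsilon$, gives instead

$$iw_s+w_{xx}+2g|w|^2w=0,\qquad g=ae^{\epsilon t}.\tag{2.2}$$

The standard mass-subcritical theory [11] applies on compact subintervals of $[0,1/2\epsilon)$. Hence (1.1) is globally well posed in $L^2$ and in $\Sigma$, and it preserves the Schwartz class. We use the functionals

$$F=\int|q|^4,\qquad E=\int|q_y|^2-F,\qquad I=\int y^2|q|^2,\qquad V=4\,\mathrm{Im}\int y\bar qq_y .$$

The spatial part of the Lax pair is

$$\Phi_y=(-izJ+Q)\Phi,\qquad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad Q=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix}.$$

Equivalently, $L\Phi=z\Phi$, where $L=iJ\partial_y+W$ and $W=-iJQ$.

For $\mathrm{Im}\,z>0$, let $U(y,z)e^{-izyJ}$ be the matrix of Jost solutions. The first column of $U$ solves

$$u_1(y)=1+\int_{-\infty}^yqu_2,\qquad u_2(y)=-\int_{-\infty}^ye^{2iz(y-y')}\,\bar q u_1\,dy'.\tag{2.3}$$

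The second column is normalized in the same way at $+\infty$. The $n$th term of the Volterra series for $u_1$ is at most $(M/2\,\mathrm{Im}\,z)^n/n!$. So, for $\mathrm{Im}\,z\ge d>0$, the matrix $U$ is bounded and Lipschitz in $q$ on bounded subsets of $L^2$.

The function $A(z)=\det U$ is independent of $y$ and is conserved by the NLS flow. It tends to $1$ as $z\to\infty$ in $\mathrm{Im}\,z\ge d$. Its zeros $\lambda_j=\xi_j+i\eta_j$ are the eigenvalues of $L$. We list them with multiplicity so that $\eta_1\ge\eta_2\ge\cdots$, and put $\eta_j=0$ after the list ends. By Rouché's theorem, each $\eta_j$ is continuous on $L^2$.

For a dense set of Schwartz potentials, $A$ has finitely many zeros and none is real [12]. For these potentials the trace formulas [13] read

$$M=4\sum\eta_j+\int d\mu,\qquad E=\frac{16}3\sum\mathrm{Im}\,\lambda_j^3+4\int\xi^2d\mu,$$

where $d\mu=-\frac2\pi\log|A(\xi)|\,d\xi\ge0$. By density and Fatou's lemma,

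$$4\sum\eta_j\le M\quad(q\in L^2),\qquad 16\sum\xi_j^2\eta_j\le E+\frac{16}3\sum\eta_j^3\quad(q\in H^1).\tag{2.4}$$

Here $\sum\eta_j^3$ is continuous because $\eta_j\le M/4j$.

The resolvent $R=(L-z)^{-1}$ has the kernel

$$R(y,y')=-ie^{iz|y-y'|}\,U(y)\,D\,U(y')^{-1}J,\tag{2.5}$$

where $D=\mathrm{diag}(0,1)$ for $y>y'$ and $D=\mathrm{diag}(-1,0)$ for $y<y'$.

**Proposition 2.1.** *Let $M(q)\le M_0$ and $0<d\le1$. There are $C,m$, depending only on $M_0$ and $d$, with the following property. If $\mathrm{Im}\,z\ge d$, $0<r\le d/2$ and $|z-\lambda_j|\ge r$ for all $j$, then*

$$|A(z)|^{-1}\le Cr^{-m},\qquad |R(y,y')|\le Cr^{-m}e^{-d|y-y'|}.$$

**Proof.** For the dense set above, the Poisson–Jensen formula and the trace formula give

$$|A(z)|^{-1}\le e^{M/2d}\prod_j\Big(1+\frac{2\eta_j}{|z-\lambda_j|}\Big).$$

The factors with $\eta_j\le d/2$ have product at most $e^{M/d}$. There are at most $M/2d$ other factors, each at most $1+M/2r$. The bound passes to $L^2$ by Hurwitz's theorem, and (2.5) gives the second bound. $\square$

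Let $q$ be Schwartz. Let $\Gamma$ be a contour in the upper half-plane avoiding the eigenvalues, and let $P=-\frac1{2\pi i}\oint_\Gamma R\,dz$. Define

$$p_k(y)=-\frac1{2\pi i}\oint_\Gamma z^k\,\mathrm{tr}\,R(y,y)\,dz,\qquad G_k(y)=\frac1{2\pi i}\oint_\Gamma z^k\,\mathrm{tr}(JU^{-1}U_z)\,dz .$$

Formula (2.5) gives $\mathrm{tr}\,R(y,y)=\frac i2\mathrm{tr}(JU^{-1}JU)$. The spectral problem gives

$$\partial_y\,\mathrm{tr}(JU^{-1}U_z)=2i-i\,\mathrm{tr}(JU^{-1}JU).$$

Moreover $U$ tends to $\mathrm{diag}(1,A)$ at $-\infty$ and to $\mathrm{diag}(A,1)$ at $+\infty$. Therefore

$$\partial_yG_k=2p_k,\qquad \mathrm{Tr}(L^kP)=\int p_k\,dy=\sum_{\lambda_j\text{ inside }\Gamma}\lambda_j^k .\tag{2.6}$$

Suppose $\Gamma$ encloses $\lambda_1,\dots,\lambda_k$ and no other eigenvalue. The ranges of $P$ and $P^*$ consist of Schwartz functions, which justifies the trace computations below. Since $\delta L=y+[L,\frac i2y^2J]$, we have $\delta\,\mathrm{Tr}(LP)=\mathrm{Tr}(yP)$. Along (2.1), therefore,

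$$\frac d{dt}(\eta_1+\dots+\eta_k)=\frac\kappa{4a^2}\,\mathrm{Im}\,\mathrm{Tr}(yP).\tag{2.7}$$

The right side can be bounded independently of the positions of the solitons. Let $\Pi$ be the orthogonal projection onto the range of $P$. Then $\mathrm{Tr}(y\Pi)$ is real, $P-\Pi=P(1-\Pi)$ and $(1-\Pi)P=0$. Hence

$$|\mathrm{Im}\,\mathrm{Tr}(yP)|=\big|\mathrm{Im}\,\mathrm{Tr}\big((1-\Pi)[y,P]\big)\big|\le2k\,\|[y,P]\|\le\frac k\pi\oint_\Gamma\|R\|^2|dz|.\tag{2.8}$$

The last step uses $[y,R]=iRJR$.

The next proposition deals with collisions of eigenvalues.

**Proposition 2.2.** *Let $\zeta_1\ge\dots\ge\zeta_n\equiv0$ be continuous functions on an interval, and let $r>0$. Suppose that, for each $k<n$, the sum $\zeta_1+\dots+\zeta_k$ oscillates by at most $r$ on every subinterval on which $\zeta_k-\zeta_{k+1}\ge r$. Then each $\zeta_j$ oscillates by at most $c_nr$, where $c_n$ depends only on $n$.*

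**Proof.** Call a block of consecutive indices isolated on a subinterval if its gaps to the neighbouring indices, where these exist, stay at least $r$ there. An isolated block either contains $n$, or has a sum that oscillates by at most $2r$.

We show by induction on the length $l$ that each member of an isolated block oscillates by at most $c_lr$, with $c_l$ increasing. We may take $c_1=2$.

For $l>1$, consider the first time at which some inner gap is at least $(2c_{l-1}+2)r$. Before that time, all members lie within $l(2c_{l-1}+2)r$ of their mean, and also of zero if the block contains $n$. This bounds their oscillation. After that time, as long as this gap is at least $r$, it splits the block into two isolated blocks. By induction the gap then stays at least $2r$. So it never closes, and the induction hypothesis applies on the rest of the subinterval.

Finally, the full block is always isolated. $\square$

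**Theorem 2.3.** *Let $\sigma>0$ and $\psi(0)\in L^2$, with $M\le M_0$. Then $\eta_j^\infty=\lim_{t\to\infty}\eta_j(q(t))$ exists for every $j$ and depends continuously on $\psi(0)\in L^2$. For every $d\in(0,1]$ there are $C,c>0$, depending only on $M_0$ and $d$, such that*

$$\sup_j|\eta_j(q(t))-\eta_j^\infty|\le d+Ch(t)^c,\qquad h(t)=\frac{|\sigma^2-\epsilon^2|}{8\sigma a(t)^2}.\tag{2.9}$$

*Moreover, the limiting soliton mass concentrates in space:*

$$M\ge\lim_{\theta\to0}\,\liminf_{t\to\infty}\int_{\{|\psi|>\theta a^{1/2}\}}|\psi|^2dx\ge4\sum_j\eta_j^\infty .\tag{2.10}$$

**Proof.** For $\kappa=0$ the $\eta_j$ are constant, so in proving (2.9) we assume $\kappa\neq0$.

Take a Schwartz solution. Put $\zeta_j=(\eta_j-d)_+$ and choose $n>M_0/4d$, so that $\zeta_n\equiv0$. If $\zeta_k-\zeta_{k+1}\ge r$ with $r\le d$, then $\eta_k\ge d+r$ and $\eta_k-\eta_{k+1}\ge r$. Let $\Gamma$ bound the union of the discs of radius $r/2$ about $\lambda_1,\dots,\lambda_k$.

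Note that $\int_t^\infty|\kappa|/4a^2=h(t)$. By (2.7), (2.8) and Proposition 2.1, the sum $\zeta_1+\dots+\zeta_k$ oscillates by at most $Ch(t)r^{-2m}$ on any subinterval of $[t,\infty)$ on which this gap persists. Choose $r=(Ch(t))^{1/(2m+1)}$. Proposition 2.2 gives

$$\operatorname*{osc}_{[t,\infty)}\,(\eta_j-d)_+\le Ch(t)^c .$$

If the chosen $r$ exceeds $d$, this bound is trivial after enlarging $C$. It extends to $L^2$ solutions by continuity. Since $d$ is arbitrary, we obtain convergence and (2.9). The convergence is uniform on bounded sets of data, so the limits are continuous.

For (2.10), let $q^\theta=q\,\mathbf 1_{\{|q|>\theta\}}$. Along the segment from $q$ to $q^\theta$, the operator $L$ changes by at most $\theta$ in norm. Fix $d$ and a small $r$. By Proposition 2.1, if $\theta$ is small, all eigenvalues with $\mathrm{Im}\,z\ge d$ stay within $r$ of those of $q$.

The components of this $r$-neighbourhood that meet $\{\mathrm{Im}\,z\ge2d\}$ have diameter $O(r)$, and each keeps its number of eigenvalues. Thus $\eta_j(q^\theta)\ge\eta_j(q)-3d$ for small $\theta$, uniformly for $M\le M_0$. Now use $M(q^\theta)\ge4\sum_{j\le n}\eta_j(q^\theta)$. Let $t\to\infty$, $\theta\to0$, $d\to0$ and $n\to\infty$, in this order. $\square$

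We call $N=\#\{j:\eta_j^\infty>0\}$, which may be infinite, the *final number of solitons*.

For fixed $q(0)$, we have $h(0)\to0$ as $g_0\to\infty$ or as $\sigma\to\epsilon$. In either limit, (2.9) shows that the solitons of a multi-soliton initial state survive for all time with nearly their initial masses.

## 3. Darboux transformation and removal of bright solitons

In this section we remove the $N$ largest solitons, for a finite $N$, and measure how far this operation is from commuting with the chirp. Koch and Tataru [14] discovered that soliton removal stays smooth when eigenvalues collide. We need a pointwise form of this fact, which we prove using Blaschke–Potapov products.

Fix $N\ge1$, $d\in(0,1]$ and $C_0$, and consider the open set

$$\mathcal Q=\{q\in\Sigma:\ \|q\|_{H^1}<C_0,\ \ \eta_N>3d,\ \ \eta_{N+1}<d\}.$$

Constants in this section depend only on $N$, $d$ and $C_0$. By (2.4), $\lambda_1,\dots,\lambda_N$ stay in a fixed bounded set. Let $\Gamma$ be a fixed rectangle enclosing them, with its bottom on $\mathrm{Im}\,z=2d$, and at distance at least $d$ from all eigenvalues.

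Put

$$\Lambda=1+I(q)^{1/2},\qquad \varrho(y)=\int e^{-d|y-y'|/11}|q(y')|\,dy' .$$

Young's inequality gives

$$\|\varrho\|_2+\|\varrho\|_\infty\le C,\qquad \|y\varrho\|_2+\|y\varrho\|_\infty\le C\Lambda .\tag{3.1}$$

### 3.1. Darboux transformation

We first recall the classical step [13, 15]. Let $q$ be Schwartz, with eigenvalue $\lambda=\xi+i\eta$ and eigenfunction $\Phi=(\phi_1,\phi_2)^T$. Set

$$\omega=\frac{\phi_1\bar\phi_2}{|\Phi|^2},\qquad \nu=\frac{|\phi_1|^2-|\phi_2|^2}{|\Phi|^2},\qquad q[1]=q+4\eta\omega .$$

Then $q[1]$ is Schwartz, and its Jost matrix is

$$\Big(1+\frac{2i\eta}{z-\lambda}\,ee^*\Big)U,\tag{3.2}$$

where $e(y)$ is a unit vector orthogonal to $\Phi(y)$. The step multiplies $A$ by $(z-\bar\lambda)/(z-\lambda)$. It lowers $M$ by $4\eta$ and $E$ by $\frac{16}3\mathrm{Im}\,\lambda^3$, and it commutes with the NLS flow.

The spectral problem gives

$$\nu_y=8\eta|\omega|^2+4\,\mathrm{Re}(\bar q\omega),\qquad \omega_y=-2i\xi\omega-\tfrac12\nu\,(q+q[1]).$$

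Consequently

$$\begin{aligned}|q|^2-|q[1]|^2&=-2\eta\,\nu_y,\\ \mathrm{Im}\big(\bar qq_y-\overline{q[1]}\,q[1]_y\big)&=\partial_y\big(4\xi\eta\,\nu+\mathrm{Im}(\bar q\,q[1])\big).\end{aligned}\tag{3.3}$$

Remove $\lambda_1,\dots,\lambda_N$ in turn and write $\tilde q=q[N]$. Let

$$B=1+B_1/z+B_2/z^2+\cdots$$

be the product of the $N$ factors in (3.2), with later factors on the left. Put $b_k=\mathrm{Im}\,\mathrm{tr}(JB_k)$. Multiplying out gives $\tilde q-q=2i(B_1)_{12}$ and

$$b_1=-2\sum\eta_j\nu_j,\qquad b_2=-2\sum\xi_j\eta_j\nu_j-8\sum_{i<j}\eta_i\eta_j\,\mathrm{Im}(\bar\omega_i\omega_j).\tag{3.4}$$

Define

$$f_0=\mathrm{Im}\,G_0,\qquad f_1=b_1-2\,\mathrm{Im}\,G_1,\qquad f_2=b_2-\mathrm{Im}\,G_2 .$$

Summing (3.3) over the $N$ steps and using (2.6), we obtain

$$\begin{aligned}\mathrm{Im}\,p_0&=\tfrac12\partial_yf_0,\\ |q|^2-|\tilde q|^2&=4\,\mathrm{Im}\,p_1+\partial_yf_1,\\ \mathrm{Im}(\bar qq_y-\bar{\tilde q}\tilde q_y)&=-4\,\mathrm{Im}\,p_2+\partial_y\big(\mathrm{Im}(\bar q\tilde q)-2f_2\big).\end{aligned}\tag{3.5}$$

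**Proposition 3.1.** *The map $q\mapsto\tilde q$ extends to a $C^1$ map from $\mathcal Q$ to $\Sigma$, with $\|\tilde q\|_\Sigma\le C\Lambda$. For Schwartz $q\in\mathcal Q$ and $k=0,1,2$,*

$$|\tilde q-q|\le C\varrho,\qquad |f_k|\le C\varrho^2,$$

$$|\delta\,\mathrm{Im}(\bar q\tilde q)|\le C(\Lambda+|y|)\,|q|\varrho,\qquad |\delta f_k|\le C(\Lambda+|y|)\,\varrho^2 .$$

**Proof.** *Step 1: $B$ is a smooth function of $U(y,\cdot)$.* Fix a closed rectangle in $\{\mathrm{Im}\,z>d\}$ containing $\Gamma$ in its interior. Let $\mathcal X$ be the Banach space of $2\times2$ matrix functions that are continuous on this rectangle and holomorphic inside. Let $\mathcal O\subset\mathcal X$ be the open set on which $\det U$ has no zero on $\Gamma$ and exactly $N$ zeros inside $\Gamma$.

Given $U\in\mathcal O$, choose such a zero $\lambda$ and a unit vector $e$ with $e^*U(\lambda)=0$, and form (3.2). After $N$ steps we have a product $B$ such that $BU$ is holomorphic and invertible inside $\Gamma$. For a Jost matrix this is the construction above.

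The matrix $\Theta=B^{-1}$ is holomorphic in the upper half-plane, unitary on $\mathbb R$, and equal to $1$ at infinity. Let $\mathbb H$ be the $\mathbb C^2$-valued Hardy space of the upper half-plane. The subspace $\Theta\mathbb H$ has codimension $N$. It consists of those $\varphi\in\mathbb H$ for which $U^{-1}\varphi$ has no pole inside $\Gamma$. Hence it is the kernel of

$$T_U:\ \varphi\longmapsto\Big(\oint_\Gamma z^kU^{-1}\varphi\,dz\Big)_{0\le k<N}\in\mathbb C^{2N}.$$

The operator $T_U$ is smooth in $U$ and has constant rank. So the orthogonal projection onto $\Theta\mathbb H$ is smooth in $U$. The same is then true of its reproducing kernel

$$\frac i{2\pi}\,\frac{\Theta(z)\Theta(z')^*}{z-\bar z'} .$$

Fix $z'$ in the upper half-plane outside $\Gamma$. Then $\prod_j(z-\bar\lambda_j)\,\Theta(z)\Theta(z')^*$ is a polynomial in $z$ of degree $N$, with invertible leading coefficient $\Theta(z')^*$. Its coefficients are smooth in $U$, by interpolation and because the symmetric functions of the $\lambda_j$ are smooth. Therefore $B$ is determined by $U$, and $B_1,B_2$ are smooth on $\mathcal O$. So are $f_0,f_1,f_2$ and $\Delta=2i(B_1)_{12}$.

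*Step 2: dependence on the off-diagonal part.* By uniqueness, conjugating $U$ by a constant diagonal unitary matrix conjugates $B$ in the same way, and it leaves each $f_k$ unchanged. Conjugation by $J$ shows that $f_k$ is even in the off-diagonal part $U_o$ of $U$.

If $U$ is diagonal, then $B$ is diagonal and $G_k=-\sum\nu_j\lambda_j^k$ with $\nu_j=\pm1$. By (3.4), $\Delta=f_0=f_1=f_2=0$ in this case.

By Montel's theorem and Proposition 2.1, the matrices $U(y,\cdot)$, for $y\in\mathbb R$ and $q\in\mathcal Q$, lie in a compact subset of $\mathcal O$. The first three derivatives of our functions are bounded near this set. Taylor's formula in $U_o$ gives, with norms taken in $\mathcal X$,

$$\begin{aligned}|\Delta|&\le C\|U_o\|,& |\Delta'(U)\dot U|&\le C\big(\|\dot U_o\|+\|U_o\|\|\dot U\|\big),\\ |f_k|&\le C\|U_o\|^2,& |f_k'(U)\dot U|&\le C\|U_o\|\big(\|\dot U_o\|+\|U_o\|\|\dot U\|\big).\end{aligned}\tag{3.6}$$

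When $\|U_o\|$ is not small, these bounds follow directly from compactness.

By (2.3), $\|U_o\|\le C\varrho$, which proves the first two estimates. Also $U_y=-iz[J,U]+QU=O(\varrho+|q|)$. The Volterra series shows that $q\mapsto U$ is smooth from $\Sigma$ into the space of bounded $\mathcal X$-valued functions with $\langle y\rangle U_o$ and $U_y$ in $L^2$. Since $\Delta$ is smooth and vanishes on diagonal matrices, the formula $\tilde q=q+\Delta(U)$ gives the stated extension.

*Step 3: the chirp.* Conjugate the Jost matrix of $e^{-iby^2}q$ by $e^{iby^2J/2}$. This leaves $f_k$ unchanged, and it removes the common phase $e^{-iby^2}$ from $\Delta$ and $q$. The conjugated matrix solves (2.3) with the exponential replaced by

$$e^{2iz(y-y')-ib(y^2-y'^2)} .$$

Differentiating at $b=0$ adds a source $O(\langle y\rangle\varrho)$ to the second equation. The Volterra estimate gives

$$|\dot u_1|\le C\int|q|\langle y\rangle\varrho\le C\Lambda,\qquad |\dot u_2|\le C(\Lambda+|y|)\varrho .$$

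The second column is treated in the same way. The last two estimates now follow from (3.6). $\square$

### 3.2. Virial identities for the remainder

For $q$ itself, $\delta I=0$, $\delta V=-8I$ and $\delta E=-V$. We now show that $\tilde q$ nearly satisfies the same relations. We write $\tilde I=I(\tilde q)$, and similarly for the other functionals. The derivative $\delta$ still refers to the chirp of $q$.

**Proposition 3.2.** *Let $q\in\mathcal Q$ be Schwartz. Let $\gamma\in C^1(\mathbb R)$ be real, with $\gamma(0)=0$ and $|\gamma'(y)|\le2|y|$. Then*

$$\delta\!\int\gamma|\tilde q|^2=O(\Lambda^2),\qquad \delta\tilde V=-8\tilde I+O(\Lambda),\qquad \delta\tilde E=-\tilde V+O(1).\tag{3.7}$$

*Moreover, for every $q\in\mathcal Q$ and $X>0$,*

$$\int(|y|-X)_+^2\,|q|^2\,dy\le\tilde I+C\Lambda^3/X .\tag{3.8}$$

**Proof.** We first show that, for $k=1,2,3$,

$$p_k=O(\varrho^3),\qquad \delta p_k=k\,y\,p_{k-1}+O(\varrho^3).\tag{3.9}$$

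The conjugation in Step 3 turns the operator of $e^{-iby^2}q$ into $L+by$, and it does not change $p_k$. By the resolvent identity, the derivative of the resolvent kernel at $b=0$ is the kernel of

$$-RyR=-yR^2+iRJR^2 .$$

Since $R^2=\partial_zR$, an integration by parts on $\Gamma$ shows that the first term contributes $kyp_{k-1}$.

It remains to bound the contour integrals of $z^kR(y,y)$ and $z^k(RJR^2)(y,y)$. Let $R_0$ be the free resolvent, and substitute

$$R=\sum_{j=0}^2(-R_0W)^jR_0+(-R_0W)^3R$$

for each factor $R$. Terms containing only free resolvents are holomorphic in the upper half-plane, so they integrate to zero.

Every other term contains at least three factors $W$. Its diagonal value is an integral over closed chains from $y$ to $y$ with at most eleven intermediate points $y_j$. By Proposition 2.1, the product of the kernels is at most $Ce^{-d\,\cdot\,\text{length}}$, and hence at most $C\prod_je^{-d|y-y_j|/11}$. Each factor $W$ therefore contributes a factor $\varrho(y)$. This proves (3.9).

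By (3.1), (3.5) and Proposition 3.1,

$$\begin{aligned}I-\tilde I&=4\,\mathrm{Im}\!\int y^2p_1+O(\Lambda),\\ V-\tilde V&=-16\,\mathrm{Im}\!\int yp_2-Z,\\ E-\tilde E&=\tfrac{16}3\,\mathrm{Im}\!\int p_3 .\end{aligned}$$

Here $Z=4\int(\mathrm{Im}(\bar q\tilde q)-2f_2)$ satisfies $Z=O(1)$ and $\delta Z=O(\Lambda)$. Applying (3.9), we get

$$\delta(E-\tilde E)=16\,\mathrm{Im}\!\int yp_2+O(1)=-(V-\tilde V)+O(1),$$

$$\delta(V-\tilde V)=-32\,\mathrm{Im}\!\int y^2p_1+O(\Lambda)=-8(I-\tilde I)+O(\Lambda).$$

These give the last two relations in (3.7). For the first, $\delta|q|^2=0$, so

$$-\delta\!\int\gamma|\tilde q|^2=4\int y\gamma\,\mathrm{Im}\,p_0-\int\gamma'\,\delta f_1+O(\Lambda^2).$$

The first term on the right equals $-2\int(y\gamma)'f_0$. Both terms are $O(\Lambda^2)$ by Proposition 3.1 and (3.1).

Finally, integrate the second line of (3.5) against $(|y|-X)_+^2$. The right side contributes at most

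$$C\int_{|y|>X}\big(y^2\varrho^3+|y|\varrho^2\big)\,dy\le C\Lambda^3/X .$$

This proves (3.8) for Schwartz $q$, and by continuity for all $q\in\mathcal Q$. $\square$

## 4. The cascade of bright solitons

In this section $\sigma\ge3\epsilon$, so $\beta>0$ and $\kappa>0$. The data lie in a bounded subset of $\Sigma$, and the constants are uniform on this subset.

Along the NLS flow, $I$, $V$ and $E$ have derivatives $V$, $8E+4F$ and $0$; these are the virial identities [11, 16]. Put

$$\mathcal I=I/a^2,\qquad \mathcal E=a^2E,\qquad \mathcal F=a^2F .$$

Along (2.1) we obtain

$$\mathcal I'=-2\sigma\mathcal I+V,\qquad V'=8\mathcal E+4\mathcal F-2\kappa\mathcal I,\qquad \mathcal E'=2\sigma\mathcal E-\tfrac\kappa4V.\tag{4.1}$$

The system is diagonalized by

$$H_+=\mathcal E-\tfrac\alpha4V+\tfrac{\alpha^2}4\mathcal I,\qquad H_0=\mathcal E-\tfrac\sigma4V+\tfrac\kappa4\mathcal I,\qquad H_-=\mathcal E-\tfrac\beta4V+\tfrac{\beta^2}4\mathcal I,$$

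which satisfy

$$H_+'=-2\epsilon H_+-\alpha\mathcal F,\qquad H_0'=-\sigma\mathcal F,\qquad H_-'=2\epsilon H_--\beta\mathcal F .\tag{4.2}$$

The quantity $\ell=\mathcal E+\frac\kappa4\mathcal I$ satisfies

$$\ell'=2\sigma\ell-\sigma\kappa\mathcal I.\tag{4.3}$$

We also have the algebraic identities

$$\epsilon^2\mathcal I=H_+-2H_0+H_-,\qquad 2\epsilon^2\ell=\sigma\beta H_+-2\kappa H_0+\sigma\alpha H_- .\tag{4.4}$$

By (4.3), $\ell/a^2=E+\kappa I/4a^4$ is nonincreasing. Together with $F\le M^{3/2}\|q_y\|_2$, this gives

$$\|q(t)\|_{H^1}<C_0,\qquad \Lambda(t)\le Ca(t)^2.\tag{4.5}$$

Suppose now that the final number of solitons $N$ is finite and positive, and that $\eta_N^\infty\ge4d$. By (2.9), $q(t)\in\mathcal Q$ for all $t\ge t_1$, where $t_1$ is uniform for given $d$. So $\tilde q(t)$ is defined for $t\ge t_1$. From here on, constants may also depend on $N$ and $d$. If $N=0$, we put $\tilde q=q$.

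The removal commutes with the NLS flow, and the chirp enters (2.1) with coefficient $\kappa/4a^2$. By (3.7), the functionals of $\tilde q$ satisfy the three equations (4.1) with errors

$$O(a^{-4}\Lambda^2),\qquad O(a^{-2}\Lambda),\qquad O(1).$$

In view of (4.5), this proves the following.

> $(*)$ For $t\ge t_1$, the functionals of $\tilde q$ satisfy (4.1)–(4.3) with errors $O(1)$.

This computation is made for Schwartz solutions. In integrated form it passes to solutions in $\Sigma$, because $\mathcal Q$ is open and the removal is continuous. The same remark applies to the differential inequalities below.

**Theorem 4.1.** *Let $\sigma\ge3\epsilon$ and $\psi(0)\in\Sigma$. Then either $N=\infty$, or $N<\infty$ and*

$$M=4\sum_{j=1}^N\eta_j^\infty .$$

*In particular, every nonzero solution has $N\ge1$, and there are $c,C>0$ such that*

$$c\,e^{\sigma t/2}\le\|\psi(t)\|_\infty\le C\,e^{\sigma t/2}\qquad(t\ge0).$$

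**Proof.** Suppose that $N<\infty$ and that $\lim\tilde M=M-4\sum\eta_j^\infty$ is positive. By (2.4),

$$\tilde E\ge-\frac{16}3\sum_{j>N}\eta_j^3\ge-\frac43M\,\eta_{N+1}^2,$$

and the right side tends to zero. Hence $\liminf\tilde\ell/a^2\ge0$.

By $(*)$, $\tilde\ell'\le2\sigma\tilde\ell+C$. So $e^{-2\sigma t}(\tilde\ell+C/2\sigma)$ is nonincreasing, and its limit is nonnegative. Therefore

$$\tilde\ell(t)\ge-C/2\sigma\qquad(t\ge t_1).$$

On the other hand, solving (4.2) with its errors and using (4.4) gives

$$\tilde\ell(t)=-\frac{2\sigma\kappa}{\epsilon^2}\int_{t_1}^t\sinh^2\!\big(\epsilon(t-t')\big)\,\tilde{\mathcal F}(t')\,dt'+O(e^{2\epsilon t}).$$

Divide by $e^{2\epsilon t}$ and let $t\to\infty$. Since $\tilde{\mathcal F}\ge0$, monotone convergence yields

$$\int_{t_1}^\infty e^{-2\epsilon t}\,\tilde{\mathcal F}\,dt<\infty .\tag{4.6}$$

By (4.2) and (4.6), each of $\tilde H_+,\tilde H_0,\tilde H_-$ is $O(e^{2\epsilon t})$. By (4.4), so is $\tilde{\mathcal I}$.

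At least half the mass of $\tilde q$ lies in $|y|\le(2\tilde I/\tilde M)^{1/2}$. The Cauchy–Schwarz inequality therefore gives $\tilde F\ge c\,\tilde M^{5/2}\tilde I^{-1/2}$. For large $t$ it follows that

$$e^{-2\epsilon t}\tilde{\mathcal F}\ge c\,e^{-2\epsilon t}\,a\,\tilde{\mathcal I}^{-1/2}\ge c'e^{(\sigma-3\epsilon)t}.$$

This contradicts (4.6) and proves the alternative.

If $M>0$, the case $N=0$ is now excluded. Since $iJ\partial_y$ is self-adjoint, $\eta_1\le\|W\|=\|q\|_\infty$. This gives the lower bound on $\|\psi\|_\infty$ for large $t$, and continuity gives it on bounded intervals. The upper bound follows from (4.5). $\square$

**Theorem 4.2.** *Let $\sigma\ge3\epsilon$. The data with $N=\infty$ form a residual, and hence dense, subset of $\Sigma$.*

**Proof.** The map $\psi(0)\mapsto q(0)$ is an isomorphism of $\Sigma$. By Theorem 4.1, the nonzero data with finitely many final solitons lie in a countable union of the sets

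$$\mathcal R_{N,d}=\Big\{q(0)\in\Sigma:\ \eta_N^\infty\ge4d,\ \ 4\sum_{j\le N}\eta_j^\infty=M\Big\}.$$

These sets are closed by Theorem 2.3, and $\eta_{N+1}^\infty=0$ on them. By Baire's theorem, it suffices to show that they have empty interior.

*Step 1: on bounded subsets of $\mathcal R_{N,d}$, we have $\tilde I\le Ca^2$ for $t\ge t_1$.* By (2.7) and (2.8), $|\tilde M'|\le Ca^{-2}$. Since $\tilde M\to0$, we get $\tilde M\le Ca^{-2}$.

Put $\mathcal D=\partial_y-i\alpha y/2a^2$, so that $\tilde H_+=a^2(\|\mathcal D\tilde q\|_2^2-\tilde F)$. By $(*)$, $\tilde H_+'\le-2\epsilon\tilde H_++C$, and hence $\tilde H_+\le C$. Since $\tilde F\le\tilde M^{3/2}\|\mathcal D\tilde q\|_2$, it follows that

$$\|\mathcal D\tilde q\|_2\le C/a .$$

Recall that $g=ae^{\epsilon t}$, so $g'/g=\alpha$. For $X>0$, put

$$\chi(y,t)=X^2\tanh^2(y/Xg),\qquad m_X(t)=\int\chi\,|\tilde q|^2dy .$$

Then $\chi_t=-\alpha y\chi_y$ and $|\chi_y|\le2\chi^{1/2}/g$. Also $g^2\chi$ is an admissible weight in (3.7). Local conservation of mass for the NLS flow gives

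$$m_X'=2a^2\int\chi_y\,\mathrm{Im}(\bar{\tilde q}\,\mathcal D\tilde q)\,dy+O(a^{-2}g^{-2}\Lambda^2).$$

Consequently, uniformly in $X$,

$$|m_X'|\le Ce^{-\epsilon t}m_X^{1/2}+Ce^{-2\epsilon t}.$$

Since $m_X\le X^2\tilde M\to0$, we can integrate from infinity. The number $m^*=\sup_{[t,\infty)}m_X$ satisfies $m^*\le Ce^{-\epsilon t}\sqrt{m^*}+Ce^{-2\epsilon t}$. Thus $m_X(t)\le Ce^{-2\epsilon t}$. Letting $X\to\infty$ gives $\tilde I/g^2\le Ce^{-2\epsilon t}$, which is the claim.

*Step 2: a small distant bump violates this bound.* Suppose $q(0)$ is an interior point of $\mathcal R_{N,d}$. Choose $\varphi\in C_c^\infty$ with $\|\varphi\|_2=1$. For a small fixed $\vartheta>0$, all the data

$$q_n(0)=q(0)+\vartheta\,n^{-1}\varphi(\cdot-n),\qquad n\ge1,$$

lie in a bounded subset of $\mathcal R_{N,d}$.

At $t=0$, the differences between the values of $(\mathcal I,V,\mathcal E)$ for $q_n$ and for $q$ tend to $(\vartheta^2/g_0^2,0,0)$. On bounded time intervals, $q_n\to q$ in $L^2$ and $q_n$ is bounded in $\Sigma$. Hence $F(q_n)\to F(q)$ uniformly on such intervals. The exact equations (4.2) and (4.4) then give

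$$\lim_{n\to\infty}\frac{I(q_n(t))-I(q(t))}{a^2}=\frac{\vartheta^2}{4\epsilon^2g_0^2}\big(\alpha e^{-\epsilon t}-\beta e^{\epsilon t}\big)^2 .\tag{4.7}$$

Fix $t\ge t_1$. The weight $y^2-(|y|-X)_+^2$ grows only linearly, so its integral against $|q_n|^2-|q|^2$ tends to zero. By (3.8), (4.5) and Step 1,

$$\lim_{n\to\infty}\big(I(q_n)-I(q)\big)\le\limsup_{n\to\infty}\int(|y|-X)_+^2|q_n|^2\le Ca^2+Ca^6/X .$$

Let $X\to\infty$. The left side of (4.7) is then bounded independently of $t$. The right side is unbounded, because $\beta>0$. This contradiction completes the proof. $\square$

## 5. Stability analysis below the threshold

In this section we show that Theorem 4.1 fails for every $\sigma<3\epsilon$. We use Grenier's phase–amplitude system [17] in a shrinking strip of analyticity. Ginibre and Velo [18] used norms of this kind for very long range scattering.

**Proposition 5.1.** *Let $0<\sigma<3\epsilon$ and $\psi(x,0)=e^{i\epsilon x^2/4}w_0(x)$. If $\langle k\rangle e^{2|k|}\hat w_0$ is sufficiently small in $L^1\cap L^2$, then*

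$$\|\psi(t)\|_\infty\le Ce^{-\epsilon t/2}\qquad\text{and}\qquad N=0 .$$

*In particular, this holds when $w_0$ is a small nonzero multiple of $e^{-x^2}$.*

**Proof.** In (2.2), the assumption on $\sigma$ means that

$$S=\int_0^{1/2\epsilon}\sqrt g\,ds=\frac{2\sqrt{g_0}}{3\epsilon-\sigma}<\infty .$$

Consider, for complex $u$ and real $v$, the system

$$u_s=iu_{xx}-\sqrt g\,(2vu_x+v_xu),\qquad v_s=-\frac{g_s}{2g}\,v+\sqrt g\,\big(2|u|^2-v^2\big)_x,\tag{5.1}$$

with initial value $(w_0,0)$. Put $r(s)=2-S^{-1}\int_0^s\sqrt g$, which lies in $[1,2]$. For $Y=(u,v)$, define

$$\|Y\|_*=\Big\|\langle k\rangle\sup_se^{r(s)|k|}\,|\hat Y(k,s)|\Big\|_{L^1_k\cap L^2_k}.$$

Since $g$ is increasing, the linear propagators in (5.1) are Fourier multipliers of modulus at most one. Each nonlinear term is $\sqrt g$ times a bilinear expression with one derivative. Moreover

$$\int_0^s\sqrt{g(s')}\;e^{(r(s)-r(s'))|k|}\,ds'\le S\min(1,|k|^{-1}).$$

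By Young's inequality, the bilinear Duhamel operator has norm at most $CS$ with respect to $\|\cdot\|_*$. For small data, the contraction principle gives a solution on all of $[0,1/2\epsilon)$, with $u$ uniformly bounded.

Set $\phi=\int_0^sg\,(2|u|^2-v^2)\,ds'$. The second equation of (5.1) gives $\phi_x=\sqrt g\,v$, and hence $\phi_s+\phi_x^2=2g|u|^2$. Together with the first equation, this shows that $w=ue^{i\phi}$ solves (2.2). It is continuous with values in $H^1$, so it is the unique solution with datum $w_0$.

Thus $\|\psi\|_\infty=e^{-\epsilon t/2}\|u\|_\infty\le Ce^{-\epsilon t/2}$. Finally, $\eta_1\le\|q\|_\infty=a^{-1/2}\|\psi\|_\infty\to0$. $\square$

Combining this with Theorem 4.1, we obtain the sharp threshold.

**Theorem 5.2.** *Every nonzero solution of (1.1) with data in $\Sigma$ has at least one final soliton if and only if $\sigma\ge3\epsilon$.*

## 6. Conclusions and discussions

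The eigenvalues are conserved in the tuned case $\sigma=\epsilon$ treated in [1, 2]. We have shown that the soliton masses still have limits for every $\sigma>0$ and every solution of finite mass. For $\sigma\ge3\epsilon$, the usual final state of finitely many solitons plus radiation never occurs in $\Sigma$, and a generic solution creates infinitely many solitons. For $\sigma<3\epsilon$, purely dispersive solutions exist.

Solitons have been counted through the spectral problem, and (2.10) shows that their mass concentrates on sets of length $O(1/a(t))$. We have not described their individual positions and phases. Three further questions remain open:

- whether an infinite cascade always exhausts the mass;
- whether the exceptional alternative in Theorem 4.1 is realized by a nonzero solution;
- whether the cascade is already generic for $\epsilon<\sigma<3\epsilon$.
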